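# Stronger Resource Lower Bounds for Tensor PCA in the Hard Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** In order-$k$ Tensor PCA, about $d$ samples determine the hidden direction, but every known efficient estimator needs about $d^{k/2}$. Dudeja and Hsu proved that an algorithm making $T$ passes over $N$ samples with $s$ bits of memory needs $NTs\ge d^{\lceil (k+1)/2\rceil-o(1)}$. For every $k\ge3$, this paper improves their bound by a polynomial factor throughout the conjectured hard phase. At the information-theoretic sample size the bound becomes $d^{k+1-o(1)}$, which is optimal. At sample size $d^{k/2}$ it closes the $\sqrt d$ gap that was left open for odd $k$. It also shows that the pass complexity of nearly linear memory algorithms jumps at the conjectured threshold: polylogarithmically many passes suffice above it, while $\sqrt d$ passes are necessary at every smaller sample exponent.

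## 1 Introduction

Tensor PCA is a standard example of a statistical-computational gap. Over a wide range of sample sizes the signal can be recovered by exhaustive search, yet no polynomial-time method is known. One way to obtain unconditional evidence of hardness is to restrict the memory of the estimator and count its passes through the data.

Dudeja and Hsu [11] took this approach. For even $k$, their lower bound is attained by a spectral method at the boundary between the easy and hard phases. Two questions remain: whether the bound is accurate inside the hard phase, and whether its deficit for odd $k$ can be removed.

### 1.1 Our Contributions

In order-$k$ Tensor PCA ($k$-TPCA) [20], each of $N$ samples is a tensor $\lambda v^{\otimes k}$ plus independent standard Gaussian noise, and the task is to estimate the unit vector $v\in\mathbb R^d$. Write $N\lambda^2\asymp d^\eta$. The conjectured hard phase is $1\le\eta<k/2$. Define

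$$
r_k(\eta)=k+1-\min\left\{\frac{k(\eta-1)}{k-2},\ \frac{\lfloor2\eta\rfloor}{2},\ \frac k2\right\}. \tag{1}
$$

Our main result, Theorem 1 in Section 4, can be summarized as follows.

**Informal Result 1.** *Let $k\ge3$ and $\lambda\lesssim1$. If $N\lambda^2\cdot T\cdot s\ll d^{r_k(\eta)}$, then the output of the algorithm has vanishing correlation with $v$.*

The table compares the exponents of $N\lambda^2Ts$.

| Sample exponent | Lower bound in [11] | This paper | Attained by an algorithm |
|---|---|---|---|
| $\eta=1$ | $\lceil(k+1)/2\rceil$ | $k+1$ | $k+1$ |
| $1<\eta<k/2$ | $\lceil(k+1)/2\rceil$ | $r_k(\eta)\ge(k+3)/2$ | $\eta+k+2-2\lfloor\eta\rfloor$ |
| $\eta=k/2$ | $\lceil(k+1)/2\rceil$ | $k/2+1$ | $k/2+1$ |

We do not determine the exact exponent for $1<\eta<k/2$.

### 1.2 Proof Techniques

As in [11], we simulate the algorithm by a communication protocol. The argument in [11] shows that the transcript is almost independent of the signal. We allow the transcript to carry polynomially many nats of information, and show that this information does not feed on itself.

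The first term in (1) comes from two estimates that support each other.

1. If two posterior samples have overlap about $d^{-1/2}$, then a machine that writes $b$ bits reveals only about $\sqrt b\,d^{-k/2}$ nats.
2. If the information revealed so far is below a threshold determined by $\eta$, then the overlap is still about $d^{-1/2}$.

A stopping time argument shows that neither condition fails first. The second term in (1) comes from splitting the signal by Fourier degree. Low degrees reveal little because they have small dimension, and high degrees reveal little per bit.

### 1.3 Related Work

**Hardness of Tensor PCA.** The closest work is [11, Theorem 1], of which we know no earlier improvement. Low-degree [18, 25] and statistical query [10] lower bounds concern incomparable models of computation. Splitting a signal by degree is also central to [10] and to the harmonic analysis of single-index models in [17].

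**Memory and communication lower bounds.** Garg, Hastings, Pabbaraju and Sharan [12] prove multi-pass lower bounds for planted bicliques, sparse means and sparse PCA. Ding, Lin and Fang [9] match the bound of [11] for asymmetric tensors at sample size $d^{k-2}$.

**Sources of the techniques.** Our covariance-control step is a discretized version of the clean-up procedure of Girish, Sinha, Tal and Wu [13]. Stopping when a likelihood ratio becomes large follows Raz [22] and Simchowitz, El Alaoui and Recht [23]. The overlap barrier that we use is the one in the annealed Franz–Parisi potential [3]. Gopalan and Yehudayoff [14] study the truncation of products by elementary symmetric polynomials. We prove a one-sided inequality of this kind.

## 2 Statistical Inference and Computational Constraints

### 2.1 Notation

All limits are as $d\to\infty$ with $k$ and all exponents fixed. We write $a\lesssim b$ for $a=O(b)$, and $a\ll b$ if $a\lesssim d^{-\epsilon}b$ for some fixed $\epsilon>0$. We write $a\lessapprox b$ if $a\lesssim d^{\epsilon}b$ for every fixed $\epsilon>0$. A quantity is *negligible* if it is $O(d^{-C})$ for every $C$. These estimates are always uniform over protocols, transcripts, machines and signals.

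The Euclidean norm of a vector, matrix or tensor is $\|\cdot\|$. We put $\gamma_\theta=\mathcal N(\theta,I)$ and $\gamma=\gamma_0$.

### 2.2 Memory Bounded and Communication Bounded Estimators

We use the models of [11].

**Definition 1.** An algorithm with *resource profile* $(N,T,s)$ keeps a state of $s$ bits and scans the samples $X_1,\dots,X_N$ in order, $T$ times. On reading $X_i$ in pass $t$, it replaces its state by $f_{t,i}(\text{state},X_i)$. Its output is a function of the final state. All these functions may be arbitrary measurable maps.

**Definition 2.** In an *$(m,b)$ protocol*, each of $m$ machines holds one sample. In each of $M=mb$ rounds, the transcript selects a machine, which appends a bit computed from its sample and the transcript. Every machine writes $b$ bits. The output is a function of the final transcript.

Our bounds are averaged over a prior, so they extend to randomized algorithms by fixing the random seed.

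## 3 Lower Bounds for Distributed Estimation Protocols

In this section $V$ is drawn from a prior $\pi$ on a finite set, and the samples have law $\gamma_{\theta_V}$ with $\|\theta_V\|=\lambda\asymp1$. The numbers of machines and rounds are polynomial in $d$. Messages may come from any finite alphabet.

### 3.1 Likelihood Ratios of a Transcript

Let $Y_t$ be the transcript after $t$ rounds. The inputs that produce a transcript $y$ form a product set $A_1(y)\times\dots\times A_m(y)$ [4]. We discard transcripts of probability zero, and define

$$
\ell_V(x)=e^{\langle\theta_V,x\rangle-\lambda^2/2},\qquad
L_i(V,y)=\frac{\gamma_{\theta_V}(A_i(y))}{\gamma(A_i(y))},\qquad
L(V,y)=\prod_iL_i(V,y).
$$

We abbreviate $L_{i,t}=L_i(V,Y_t)$ and $L_t=L(V,Y_t)$.

We use three joint laws, each with $V\sim\pi$:

- Under $\mathbb P$, all samples have law $\gamma_{\theta_V}$.
- Under $\mathbb P_0$, all samples have law $\gamma$.
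- Under $\mathbb P^{(i)}$, the sample $X_i$ has law $\gamma$ and the others have law $\gamma_{\theta_V}$.

Let $\mathcal F_t$ be generated by $(V,Y_t)$. The product structure has the following consequences, both at fixed times and at $(\mathcal F_t)$-stopping times. On $\mathcal F_t$ we have $d\mathbb P/d\mathbb P_0=L_t$ and $d\mathbb P/d\mathbb P^{(i)}=L_{i,t}$. Under $\mathbb P_0$ and $\mathbb P^{(i)}$, the conditional law of $X_i$ given $\mathcal F_t$ is $\gamma(\cdot\mid A_i(Y_t))$.

Since $\ell_V^{\pm1}$ has bounded moments, Cauchy–Schwarz shows that an event has negligible probability under $\mathbb P$ if and only if it does under $\mathbb P^{(i)}$.

### 3.2 Information Bound at a Stopping Time

**Proposition 1.** *Let $\sigma\le M$ be an $(\mathcal F_t)$-stopping time, let $\mathcal E$ have negligible probability, and let $K>0$. For large $d$,*

$$
\mathbb P(L_\sigma>e^K)\le\frac1K\Big(2+\sum_{i=1}^m\mathbb E^{(i)}\big[(L_{i,\sigma}-1)^2;\ \mathcal E^c\big]\Big).
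$$

*Proof.* From $\log x\le x-1$ and $\mathbb E^{(i)}L_{i,\sigma}=1$,

$$
\mathbb E\log L_\sigma\le\sum_i\mathbb E(L_{i,\sigma}-1)=\sum_i\mathbb E^{(i)}(L_{i,\sigma}-1)^2.
$$

We have $L_{i,\sigma}=\mathbb E^{(i)}[\ell_V(X_i)\mid\mathcal F_\sigma]$, so its fourth moment is bounded. By Cauchy–Schwarz, $\mathcal E$ contributes $o(1)$ to the sum. The negative part of $\log L_\sigma$ has mean at most $\mathbb EL_\sigma^{-1}=1$. Apply Markov's inequality to the positive part. ∎

### 3.3 Transportation Inequalities

**Fact 1** (Talagrand [24]). *If $\gamma(A)=e^{-H}>0$, there is a coupling of $X\sim\gamma(\cdot\mid A)$ and $G\sim\gamma$ with $\mathbb E\|X-G\|^2\le2H$.*

Fix one such coupling for each $A$, and denote its expectation by $\mathbb E_A$. Call $V$ *regular* for $A$ if

$$
\mathbb E_A\exp\big(\langle\theta_V,X\rangle^2/4\lambda^2\big)\le\exp(\log^{3/2}d).
$$

**Lemma 1.**

1. *Outside an event of negligible $\mathbb P$-probability, $V$ is regular for $A_i(Y_t)$ for all $i$ and $t$.*
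2. *Let $V$ be regular for $A=A_i(y)$, and write $L_i=L_i(V,y)$. For every fixed $p>0$,*
$$
\mathbb E_Ae^{p|\langle\theta_V,X\rangle|}\lessapprox1,\qquad L_i^{\pm1}\lessapprox1,\qquad (L_i-1)^2\lessapprox\mathbb E_A\langle\theta_V,X-G\rangle^2.
$$

*Proof.* Under $\mathbb P^{(i)}$, the quantity that defines regularity has mean $\sqrt2$. Markov's inequality and a union bound give part 1.

For part 2, put $\xi=\langle\theta_V,X\rangle$ and $\epsilon=\log^{-3/4}d$. The inequality $p|\xi|\le\epsilon\xi^2/4\lambda^2+p^2\lambda^2/\epsilon$ and Jensen's inequality give

$$
\mathbb E_Ae^{p|\xi|}\le\exp\big((1+p^2\lambda^2)\log^{3/4}d\big).
$$

The second estimate follows from $L_i=\mathbb E_A\ell_V(X)$ and Jensen's inequality. For the third, apply Cauchy–Schwarz to

$$
|L_i-1|\le\mathbb E_A|\ell_V(X)-\ell_V(G)|\le\mathbb E_A\big[|\langle\theta_V,X-G\rangle|\,(\ell_V(X)+\ell_V(G))\big].\qquad∎
$$

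### 3.4 Comparison to Prior Works

The framework of [11], which builds on [6, 15], proves that the Hellinger information between $V$ and the transcript tends to zero. Appendix F of [11] shows that this criterion cannot close the gap for odd $k$. Proposition 1 remains useful when the information is large. It also allows the stopping time to depend on $V$, so we can use estimates that hold only while $L_t\le e^K$.

## 4 Symmetric Tensor PCA

### 4.1 Problem Formulation

The unknown parameter is $V\in\mathbb R^d$ with $\|V\|=\sqrt d$. The samples are independent with law $\gamma_{\theta_V}$ on $(\mathbb R^d)^{\otimes k}$, where

$$
\theta_V=\lambda d^{-k/2}V^{\otimes k}.
$$

From now on $\pi$ is uniform on $\{\pm1\}^d$.

### 4.2 Computational Lower Bound

**Theorem 1.** *Let $k\ge3$ and $0<\lambda\lesssim1$. Let $\hat V$ be computed by an algorithm with resource profile*

$$
N\asymp d^\eta/\lambda^2,\qquad T\asymp d^\tau,\qquad s\asymp d^\mu,
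$$

*where $\eta\ge1$ and $\tau,\mu\ge0$. If $\eta+\tau+\mu<r_k(\eta)$, then for every $\epsilon>0$,*

$$
\mathbb P\Big(\langle V,\hat V\rangle^2>d^{-1/2+\epsilon}\,\|V\|^2\|\hat V\|^2\Big)\longrightarrow0.
$$

*The probability is averaged over $V\sim\pi$, so the conclusion also holds for a worst-case $V$.*

### 4.3 Discussion of Theorem 1

We take $\lambda\asymp1$ in this discussion.

**Consequences for linear memory algorithms.** Suppose $s=d^{1+o(1)}$ and $\eta<k/2$. Theorem 1 shows that recovery requires

$$
\tau\ge\tfrac12+\big(\tfrac k2-\eta\big).
$$

For $\eta>k/2$, polylogarithmically many passes suffice. The optimal pass exponent is therefore discontinuous at $k/2$. The bound in [11] for even $k$ is $\tau\ge k/2-\eta$, which vanishes there. For $k=3$, that work gives no constraint on linear memory algorithms, whereas Theorem 1 gives $\tau\ge\max\{6-4\eta,\,2-\eta\}$ in the hard phase.

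**Tightness.** At $\eta=k/2$, the algorithms of [2, 5, 16] use $T=d^{o(1)}$ and $s=d^{1+o(1)}$; see [11, Section 4.4 and Appendix F]. They attain $r_k(k/2)=k/2+1$ for both parities of $k$.

For $\eta<k/2$, let $j=k+2-2\lfloor\eta\rfloor$ and $v=V/\sqrt d$. Contracting $(k-j)/2$ pairs of indices of the sample mean gives

$$
\lambda v^{\otimes j}+\big(d^{(k-j)/2}/N\big)^{1/2}W,
$$

where $W$ is standard Gaussian. This tensor can be stored in one pass with $O(d^j\log d)$ bits. With high probability, $|\langle W,u^{\otimes j}\rangle|\lesssim\sqrt d$ for all unit $u$. Maximizing over $u$ therefore recovers $\pm v$ once $N\ge d^{\lfloor\eta\rfloor}\log d$.

At $\eta=1$ this attains $r_k(1)=k+1$. In general, the optimal value of $\tau+\mu$ in the hard phase lies between $k+1-2\eta$ and $k+4-2\eta$. Previously, the gap between the bounds grew linearly with $k$.

**The correlation in the conclusion.** In its smaller range of resources, [11] bounds the squared correlation by $O(1/d)$. Theorem 1 gives only $d^{-1/2+\epsilon}$. For odd $k$, the exponent $-1/2$ is optimal over our range: the contraction with $j=1$ has squared correlation $\asymp d^{\eta-(k+1)/2}$ for $\eta$ just below $k/2$. For even $k$ we do not know whether it can be improved.

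**Consequences for Asymmetric Tensor PCA.** Symmetric signals are special cases of asymmetric ones, and Proposition 2 below covers tensor-valued estimators. For $\eta<2-2/k$, it therefore also improves the resource bound $d^k$ of [11, Theorem 2] for achieving constant correlation.

### 4.4 Proof of Theorem 1

The theorem follows from two communication lower bounds. Both concern $(m,b)$ protocols with $\lambda\asymp1$, $m\asymp d^\eta$, $b\asymp d^\beta$ and $\beta>0$.

**Proposition 2.** *Suppose $1\le\eta<k/2$ and $\eta+\beta<k+1-\frac{k(\eta-1)}{k-2}$. Fix $l\ge1$ and $\epsilon>0$. Every order-$l$ tensor $B$ computed from the transcript satisfies*

$$
\mathbb P\big(|\langle B,V^{\otimes l}\rangle|>d^{l/4+\epsilon}\|B\|\big)\to0.
$$

**Proposition 3.** *Suppose $1\le\eta<(k+1)/2$ and $\eta+\beta<k+1-\lfloor2\eta\rfloor/2$. Every vector $\hat V$ computed from the transcript satisfies*

$$
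\mathbb P\big(\langle\hat V,V\rangle^2>4\sqrt d\,\|\hat V\|^2\big)\to0.
$$

They are proved in Appendices A and B.

*Proof of Theorem 1.* If $\eta\ge(k+1)/2$, then $r_k(\eta)=k/2+1$, so $\mu<1/2$. There are at most $2^s$ possible outputs. By Hoeffding's inequality, the probability that any of them has $\langle\hat V,V\rangle^2>4\sqrt d\|\hat V\|^2$ is at most $2^{s+1}e^{-2\sqrt d}\to0$.

Otherwise we use the standard simulation [1, 7]. Group the samples into $m\asymp d^\eta$ consecutive blocks of size $n=\lceil\lambda^{-2}\rceil$, adding unused samples if necessary. The sum of a block, divided by $\sqrt n$, is one sample with signal strength $\lambda\sqrt n\asymp1$. The deviations from the block means are independent of these sums and of $V$, so we may condition on them. Each machine runs the algorithm on its block and then writes the state. This is an $(m,Ts)$ protocol. By padding, we may take $\beta$ slightly larger than $\tau+\mu$.

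Now $\lfloor2\eta\rfloor\le k$. If the second term attains the minimum in (1), apply Proposition 3. If it does not, the first term does and is less than $k/2$. Then $\eta<k/2$, and Proposition 2 applies with $l=1$. ∎

## Appendix A: Proofs for Proposition 2

### A.1 Setup

Let $g=k/2-\eta$, so that $0<g\le(k-2)/2$. The hypothesis is equivalent to $\beta<1+2g+2g/(k-2)$, and it implies $\beta<k$. Choose $0<\alpha<g/(k-2)$ and $\delta>0$ with $\beta+2\delta<1+2g+2\alpha$. Put

$$
q=d^\alpha,\qquad K=q\sqrt d,\qquad h=d^{\delta-k/2}\sqrt b,\qquad\kappa=(q/\sqrt d)^k.
$$

Comparing exponents gives

$$
mh\ll K\ll d\lesssim m,\qquad m\kappa+mh^2\ll q^2\ll K,\qquad h+\kappa\ll1. \tag{2}
$$

For a set $A$, let $\bar x_A$ and $\operatorname{Cov}_A$ be the mean and covariance of $\gamma(\cdot\mid A)$. In the coupling of Fact 1, put

$$
U=X-\bar x_A-G,\qquad\Sigma_A=\mathbb E_AUU^{\mathsf T}.
$$

Call $A$ *tame* if $\gamma(A)\ge e^{-b\log^2d}$ and $\operatorname{Cov}_A\preceq(\log^4d)I$. Call $V$ *typical* for $A$ if it is regular for $A$ and

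$$
\theta_V^{\mathsf T}\Sigma_A\theta_V\le h,\qquad\theta_V^{\mathsf T}(I-\operatorname{Cov}_A)\theta_V\le h. \tag{3}
$$

**Lemma 2.** *Every $(m,b)$ protocol can be extended, by appending extra symbols to each bit, so that all the sets $A_i(Y_t)$ are tame outside an event of negligible probability.*

**Lemma 3.** *If $A$ is tame, then $\|\Sigma_A\|+\|I-\operatorname{Cov}_A\|\lessapprox\sqrt b$.*

For two signals $V,V'$, write $Q=\langle V,V'\rangle/\sqrt d$, so that $\langle\theta_V,\theta_{V'}\rangle=\lambda^2d^{-k/2}Q^k$. For a transcript $y$, define

$$
Z_1(y)=\int L(V,y)\,d\pi,\qquad
Z_2(y)=\iint e^{Q^2/4}\prod_i\frac{\gamma_{\theta_V+\theta_{V'}}(A_i(y))}{\gamma(A_i(y))}\,d\pi\,d\pi .
$$

The posterior is $\pi_y=L(\cdot,y)\pi/Z_1(y)$. Let $\nu_y$ be its restriction, without renormalization, to those $V$ that are typical for every $A_i(y)$ and satisfy $L(V,y)\le e^K$.

**Lemma 4** (Overlap barrier). *Suppose $Z_1(y)\ge1/d$ and $Z_2(y)\le dZ_1(y)$. For fixed $l$ and $\epsilon>0$, the mass*

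$$
\nu_y\big(|\langle B,V^{\otimes l}\rangle|>d^{l/4+\epsilon}\|B\|\big)
$$

*is negligible, uniformly over order-$l$ tensors $B$.*

We first deduce the proposition and then prove the lemmas.

### A.2 Proof of Proposition 2

Pass to the extended protocol of Lemma 2. Call round $t$ *good* if the following hold.

- **(G1)** Every $A_i(Y_t)$ is tame, and $V$ is regular for it.
- **(G2)** $V$ satisfies (3) for every $A_i(Y_t)$.
- **(G3)** $Z_1(Y_t)\ge1/d$ and $Z_2(Y_t)\le dZ_1(Y_t)$.
- **(G4)** $L_t\le e^K$.

Under $\pi\otimes\pi$, the variable $Q$ is 1-sub-Gaussian, so $\iint e^{Q^2/4}d\pi\,d\pi\le\sqrt2$. The coupling for the whole space has $X=G$. Hence round $0$ is good. Let $\sigma$ be the first round that is not good, or $M$ if there is none. We show that round $\sigma$ is good with probability $1-o(1)$.

**Step 1: Conditions (G1) and (G3).** By Lemmas 1 and 2, the probability that (G1) ever fails is negligible.

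The process $Z_2(Y_t)$ is a mixture of likelihood ratios, and hence a $\mathbb P_0$-martingale. Also, $Z_1(Y_t)$ is the density of the law of $Y_t$ under $\mathbb P$ relative to $\mathbb P_0$. So $1/Z_1(Y_t)$ and $Z_2(Y_t)/Z_1(Y_t)$ are nonnegative $\mathbb P$-martingales in the filtration of the transcript. By the maximal inequality, (G3) ever fails with probability at most $3/d$.

**Step 2: Condition (G2).** Fix a transcript $y$ of length $t-1$ that satisfies (G3), and let $i$ be the next speaker. Only $A_i$ changes in round $t$. Let $y'$ be a one-round extension of $y$ for which $A=A_i(y')$ is tame.

View $B\in\{\Sigma_A,\ I-\operatorname{Cov}_A\}$ as a tensor of order $2k$. Then $\theta_V^{\mathsf T}B\theta_V=\lambda^2d^{-k}\langle B,V^{\otimes2k}\rangle$. By Lemma 3, and Lemma 4 with $l=2k$ and $\epsilon=\delta/2$, the set of $V$ that violate (3) for $A$ has negligible $\nu_y$-mass.

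If $V$ is regular for both $A_i(y)$ and $A_i(y')$, then Lemma 1 gives

$$
\mathbb P(y'\mid V,y)=\mathbb P_0(y'\mid y)\,\frac{L_i(V,y')}{L_i(V,y)}\le d\;\mathbb P_0(y'\mid y).
$$

Integrate this against $\nu_y$ over the violating set, sum over $y'$, and average over $y$. It follows that, with only negligible probability, round $t-1$ is good while round $t$ satisfies (G1) but not (G2). By a union bound over $t$, the event

$$
\mathcal E=\{\text{(G1) or (G2) fails in round }\sigma\}
$$

has negligible probability.

**Step 3: Condition (G4).** Put $A=A_i(Y_\sigma)$. Since $X-G=\bar x_A+U$ and $U$ is centered, Lemma 1 gives

$$
(L_{i,\sigma}-1)^2\lessapprox\langle\theta_V,\bar x_A\rangle^2+h\qquad\text{on }\mathcal E^c.
$$

Under $\mathbb P^{(i)}$, the variable $\langle\theta_V,X_i\rangle$ has second moment $\|\theta_V\|^2$. Conditioning on $\mathcal F_\sigma$ yields

$$
\mathbb E^{(i)}\langle\theta_V,\bar x_A\rangle^2=\mathbb E^{(i)}\big[\theta_V^{\mathsf T}(I-\operatorname{Cov}_A)\theta_V\big]\le h+\lambda^2\,\mathbb P^{(i)}(\mathcal E)\le2h.
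$$

By Proposition 1 and (2), $\mathbb P(L_\sigma>e^K)\lessapprox(1+mh)/K\ll1$.

Thus round $\sigma$ is good with probability $1-o(1)$, and in that case $\sigma=M$. Lemma 4, applied to the final transcript, completes the proof. ∎

### A.3 Proof of Lemma 4

We need a crude bound on overlaps and an inequality for products.

**Lemma 5.** *If $\nu\le e^{K'}\pi$ has mass at most $1$, with $K'\ge0$, then for $u\ge0$,*

$$
\nu^{\otimes2}\big(|Q|>2K'/\sqrt d+u\big)\le2e^{-u^2/2}.
$$

*Proof.* Let $f=d\nu/d\pi$, $a=u/\sqrt d$ and $\rho=\tanh a$. Then

$$
e^{uQ}=\cosh^d(a)\prod_j(1+\rho V_jV_j'),
$$

and the product is the kernel of the noise operator $T_\rho$. Boolean hypercontractivity [21, Chapter 10] states that $\langle f_1,T_\rho f_2\rangle\le\|f_1\|_{1+\rho}\|f_2\|_{1+\rho}$. Apply it with $f_1=f$ and $f_2=f(\pm\,\cdot)$, and use $\|f\|_{1+\rho}\le e^{K'\rho}$. This gives $\iint e^{\pm uQ}d\nu\,d\nu\le e^{u^2/2+2K'a}$. Markov's inequality finishes the proof. ∎

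Let $e_j$ denote the $j$th elementary symmetric polynomial, with $e_0=1$.

**Lemma 6.** *There is an absolute constant $\epsilon_0>0$ with the following property. If $J$ is odd and the real numbers $c_i$ satisfy $\max_i|c_i|\le\epsilon_0$ and $\sum_ic_i^2\le\epsilon_0J$, then*

$$
\sum_{j=0}^Je_j(c)\le\prod_i(1+c_i)+e^{-J/2}.
$$

No bound on $\sum_ic_i$ is assumed. The proof is in Appendix A.4.

*Proof of Lemma 4.* Write $\nu=\nu_y$, so that $\nu\le e^{2K}\pi$. For machine $i$, put $A=A_i(y)$ and define

$$
\phi_V=\frac{\ell_V(X)}{L_i(V,y)}-1,\qquad c_i(V,V')=\mathbb E_A[\phi_V\phi_{V'}].
$$

Each $c_i$ is a positive semidefinite kernel, and $1+c_i>0$. The density of $\gamma_{\theta_V+\theta_{V'}}$ relative to $\gamma$ is $e^{-\langle\theta_V,\theta_{V'}\rangle}\ell_V\ell_{V'}$. Therefore

$$
\iint e^{Q^2/4-m\langle\theta_V,\theta_{V'}\rangle}\prod_i(1+c_i)\,d\nu\,d\nu\le\frac{Z_2(y)}{Z_1(y)^2}\le d^2. \tag{4}
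$$

We will remove the product from (4), which bounds the moments of $Q$.

**Step 1: The kernels are small on most pairs.** In this step, norms and inner products of random variables are taken in $L^2(\mathbb E_A)$. Write $\phi_V=a_V+\Delta_V$ with $a_V=\ell_V(G)-1$. We claim that

$$
\|\Delta_V\|^2\lessapprox h\qquad\text{for typical }V. \tag{5}
$$

Let $f_1=e^{\langle\theta_V,X-\bar x_A\rangle}$ and $f_0=e^{\langle\theta_V,G\rangle}$. Both have mean at least $1$, and $\Delta_V=f_1/\mathbb E_Af_1-f_0/\mathbb E_Af_0$. Since $\|f_0\|=O(1)$, we get $\|\Delta_V\|\lesssim\|f_1-f_0\|$. Put $\zeta=\langle\theta_V,U\rangle$. Then $|f_1-f_0|\le|\zeta|(f_1+f_0)$ and $\mathbb E_A\zeta^2\le h$. For any fixed $p>1$, Hölder's inequality and Lemma 1 give

$$
\|f_1-f_0\|^2\le h^{1-1/p}\big(\mathbb E_A[\zeta^2(f_1+f_0)^{2p}]\big)^{1/p}\lessapprox h^{1-1/p}.
$$

As $p$ is arbitrary and $h\ge d^{-k}$, this proves (5). In particular, $\|\phi_V\|$ and $|c_i|$ are $O(1)$ on the support of $\nu$.

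Next, there is a constant $C$ such that every $F\in L^2(\mathbb E_A)$ satisfies

$$
\pi\big(|\langle a_V,F\rangle|>C\sqrt\kappa\,\|F\|\big)\le2e^{-3K}. \tag{6}
$$

Indeed, suppose $z>0$ and $E=\{V:\langle a_V,F\rangle>z\|F\|\}$ has $\pi(E)>e^{-3K}$. Let $\pi_E=\pi(\cdot\mid E)$. Lemma 5 with $K'=3K$ gives

$$
z^2\le\Big\|\int a_V\,d\pi_E\Big\|^2=\iint\big(e^{\langle\theta_V,\theta_{V'}\rangle}-1\big)d\pi_E\,d\pi_E\lesssim d^{-k/2}\iint|Q|^kd\pi_E\,d\pi_E\lesssim\kappa.
$$

The same argument applies to $-F$, which proves (6).

Now expand

$$
c_i(V,V')=\langle a_V,\phi_{V'}\rangle+\langle\Delta_V,a_{V'}\rangle+\langle\Delta_V,\Delta_{V'}\rangle .
$$

Apply (6) to the first term with $V'$ fixed, and to the second with $V$ fixed. Apply (5) to the third. Together with Lemma 5, this produces a set $\mathcal P$ of pairs on which

$$
|Q|\le5q,\qquad\max_i|c_i|\lessapprox\sqrt\kappa+h, \tag{7}
$$

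and for which $\nu^{\otimes2}(\mathcal P^c)\le2e^{-q^2/2}+4me^{-K}\le3e^{-q^2/2}$.

**Step 2: Moments of the overlap.** By (2), we can choose an odd $J$ with

$$
1+m\kappa+mh^2\ll J\ll q^2.
$$

Fix an even $p$. By the Schur product theorem, every $Q^pe_j(c)$ is a positive semidefinite kernel, so its integral against $\nu\otimes\nu$ is nonnegative. Hence

$$
\iint Q^p\,d\nu\,d\nu\le\iint Q^p\sum_{j=0}^Je_j(c)\,d\nu\,d\nu .
$$

On the support of $\nu\otimes\nu$, the integrand on the right is at most $e^{O(J\log d)}$ in absolute value. Since $J\ll q^2$, the set $\mathcal P^c$ contributes $o(1)$. On $\mathcal P$, Lemma 6 applies by (7). Thus

$$
\iint Q^p\,d\nu\,d\nu\le\iint_{\mathcal P}Q^p\prod_i(1+c_i)\,d\nu\,d\nu+o(1).
$$

On $\mathcal P$, (2) also gives

$$
m|\langle\theta_V,\theta_{V'}\rangle|\le\lambda^25^{k-2}\frac{m\kappa}{q^2}\,Q^2\le\frac{Q^2}8.
$$

Since $Q^p\le C_pe^{Q^2/8}$, inequality (4) yields $\iint Q^pd\nu\,d\nu\lesssim d^2$ for every fixed even $p$.

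**Step 3: Conclusion.** For even $p$, Cauchy–Schwarz gives

$$
\int\langle B,V^{\otimes l}\rangle^p\,d\nu\le\|B\|^p\Big\|\int V^{\otimes lp}d\nu\Big\|=\|B\|^pd^{lp/4}\Big(\iint Q^{lp}d\nu\,d\nu\Big)^{1/2}\lesssim\|B\|^pd^{lp/4+1}.
$$

By Markov's inequality, the mass in the lemma is $O(d^{1-\epsilon p})$. Here $p$ is arbitrarily large. ∎

### A.4 Omitted Proofs

#### A.4.1 Proof of Lemma 2

Let $\Lambda=\log^4d$. After writing an original bit, machine $i$ repeats the following *extra step*. It takes a top unit eigenvector $w$ of $\operatorname{Cov}_A$, where $A$ is its current, publicly known set. It then writes $[\xi]$, the integer in $[-d^k,d^k]$ nearest to $\xi=\langle w,X_i\rangle$.

An extra step is taken only if all of the following hold:

- $\operatorname{Cov}_A\not\preceq\Lambda I$;
- $\gamma(A)\ge e^{-b\log^2d}$;
- the machine has taken fewer than $b$ extra steps in total.

The original protocol ignores the extra symbols.

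Work under $\mathbb P^{(i)}$, and condition on $V$ and the other samples. The symbols of machine $i$ generate a filtration $(\mathcal G_n)_{n\le2b}$, padded with trivial steps. Its atoms are the possible current sets $A$. The final partition has at most $e^{H_0}$ atoms, where $H_0=O(b\log d)$. So for the final atom, $H=-\log\gamma(A)$ exceeds $H_0+u$ with probability at most $e^{-u}$. In particular, the second condition ever fails with negligible probability.

It remains to show that the machine rarely takes $b$ extra steps. Let $\bar x_n=\mathbb E^{(i)}[X_i\mid\mathcal G_n]$ and

$$
R_n=\sum_{j<n}\mathbb E^{(i)}\big[\|\bar x_{j+1}-\bar x_j\|^2\mid\mathcal G_j\big],\qquad R=R_{2b}.
$$

At an extra step, $\beta<k$ gives

$$
\mathbb E_A(\xi-[\xi])^2\le\tfrac14+e^{b\log^2d}\,\mathbb E_\gamma[\xi^2;|\xi|>d^k]\le1.
$$

So the step reduces the expected conditional variance of $\xi$ by at least $\Lambda-1$, and adds at least this amount to $R$.

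Orthogonality of martingale increments and Fact 1 give

$$
\mathbb E^{(i)}[R-R_n\mid\mathcal G_n]\le\mathbb E^{(i)}[\|\bar x_{2b}\|^2\mid\mathcal G_n]\le\mathbb E^{(i)}[2H\mid\mathcal G_n].
$$

We now use Garsia's argument. For $p>1$, summation by parts gives

$$
R^p\le p\sum_n(R-R_n)\big(R_{n+1}^{p-1}-R_n^{p-1}\big).
$$

Since $R_{n+1}$ is $\mathcal G_n$-measurable, $\mathbb E^{(i)}R^p\le2p\,\mathbb E^{(i)}[HR^{p-1}]$. By Hölder's inequality, $\|R\|_p\le2p\|H\|_p\le2p(H_0+p)$.

Take $p=\log^2d$. Then $\|R\|_p=O(b\log^3d)$, so the event $R\ge(\Lambda-1)b$ has negligible probability. Outside the two exceptional events, every run of extra steps ends with a tame set. Transfer this bound to $\mathbb P$ and take a union bound over the machines. ∎

#### A.4.2 Proof of Lemma 3

Let $H=-\log\gamma(A)\le b\log^2d$. Fact 1 gives $\operatorname{Tr}\Sigma_A\le2H$. Also $\Sigma_A\preceq2\operatorname{Cov}_A+2I\preceq4(\log^4d)I$. Hence $\|\Sigma_A\|^2\le8H\log^4d$.

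Let $D=\mathbb E_AUG^{\mathsf T}$. The coordinates of $G$ are orthonormal in $L^2$, so Bessel's inequality gives $\|D\|^2\le\mathbb E_A\|U\|^2\le2H$. Finally, $\operatorname{Cov}_A-I=\Sigma_A+D+D^{\mathsf T}$. ∎

#### A.4.3 Proof of Lemma 6

Let $n=J+1$, which is even, and let $F(z)=\prod_i(1+zc_i)$. Put $x_i=c_i/(1+zc_i)$. Then $F(z+u)=F(z)\prod_i(1+ux_i)$, so Taylor's formula reads

$$
F(1)-\sum_{j\le J}e_j(c)=\int_0^1n(1-z)^JF(z)\,e_n(x)\,dz.
$$

It suffices to show $F(z)e_n(x)\ge-e^{-n/2}$ for each $z\in[0,1]$. We have $F(z)>0$, $|x_i|\le2\epsilon_0$ and $\sum x_i^2\le4\epsilon_0n$. Let $S=\sum x_i$.

**Case 1: $|S|\le n/10$.** Since $c_i-x_i=zc_ix_i$, we have $F(z)\le e^{n/10+2\epsilon_0n}$. For complex $u$,

$$
\prod_i|1+ux_i|\le\exp\Big(|u||S|+\tfrac12|u|^2\sum x_i^2\Big).
$$

Cauchy's estimate on the circle $|u|=e$ gives

$$
F(z)|e_n(x)|\le\exp\Big(-n+\frac{1+e}{10}n+O(\epsilon_0n)\Big)\le e^{-n/2}.
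$$

**Case 2: $|S|>n/10$.** We show that $e_n(x)>0$. For real $|\rho|\le11$, put $p_i=\rho x_i/(1+\rho x_i)$. At $\rho=11\operatorname{sign}(S)$ we have $\sum p_i\ge1.1n-O(\epsilon_0n)\ge n$. By continuity, some $\rho\ne0$ has $\sum p_i=n$. For this $\rho$, we have $|p_i|\le1/4$ and $\sum p_i^2\le\epsilon_1n$, where $\epsilon_1=O(\epsilon_0)$.

With $w=e^{\mathrm i\varphi}-1$, Cauchy's formula gives

$$
\frac{\rho^ne_n(x)}{\prod_i(1+\rho x_i)}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\mathrm in\varphi}\prod_i(1+p_iw)\,d\varphi. \tag{8}
$$

The product in the integral equals $e^{nw+\Delta}$ with $|\Delta|\le\epsilon_1n|w|^2$. If we drop $\Delta$, the right side of (8) becomes $e^{-n}n^n/n!\ge1/(e\sqrt n)$. Since $\operatorname{Re}w=-|w|^2/2$ and $|w|\asymp|\varphi|$, the resulting error is at most

$$
\frac1{2\pi}\int_{-\pi}^\pi\epsilon_1n|w|^2e^{-n|w|^2/4}\,d\varphi=O(\epsilon_1/\sqrt n).
$$

So (8) is positive when $\epsilon_0$ is small. As $n$ is even, $e_n(x)>0$. ∎

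## Appendix B: Proofs for Proposition 3

### B.1 Setup

Here we use the original protocol and take $K=\sqrt d$. Let $j_0=k+1-\lfloor2\eta\rfloor$. The hypotheses imply

$$
\eta<\frac{k+2-j_0}2,\qquad\eta+\beta<\frac{k+j_0+1}2\le k.
$$

Considering $a<j_0$ and $a\ge j_0$ separately, we obtain

$$
mb\ll d^k,\qquad m\,d^{-(k+a)/2}\min\{b,d^a\}\ll\sqrt d\quad(a=0,1,\dots,k). \tag{9}
$$

Define

$$
D_t=\sum_{i=1}^m\mathbb E_{A_i(Y_t)}\langle\theta_V,X-G\rangle^2.
$$

**Lemma 7.** *There is a fixed $\delta>0$ such that $\mathbb P_0(D_t>d^{1/2-\delta})\lesssim e^{-2K}$ for every $t$.*

### B.2 Proof of Proposition 3

Let $\sigma$ be the first round with $L_t>e^K$, or $M$ if there is none. Let $\mathcal E\in\mathcal F_\sigma$ be the event that regularity fails in some round up to $\sigma$, or that $D_\sigma>d^{1/2-\delta}$.

Only one factor of $L_t$ changes in each round. So if regularity holds up to $\sigma$, Lemma 1 gives $L_\sigma\le de^K$. By a change of measure, $\mathbb P(\mathcal E)$ is at most a negligible term plus

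$$
de^K\sum_{t\le M}\mathbb P_0(D_t>d^{1/2-\delta}),
$$

which is negligible by Lemma 7. By Lemma 1 again,

$$
\sum_i\mathbb E^{(i)}\big[(L_{i,\sigma}-1)^2;\mathcal E^c\big]=\mathbb E\Big[\sum_i\frac{(L_{i,\sigma}-1)^2}{L_{i,\sigma}};\mathcal E^c\Big]\lessapprox d^{1/2-\delta}.
$$

Proposition 1 now gives $\mathbb P(L_M>e^K)\le\mathbb P(L_\sigma>e^K)\to0$. Under $\mathbb P_0$, the transcript is independent of $V$. Hoeffding's inequality therefore gives

$$
\mathbb P\big(L_M\le e^K,\ \langle\hat V,V\rangle^2>4\sqrt d\|\hat V\|^2\big)\le e^K\cdot2e^{-2\sqrt d}\to0.\qquad∎
$$

### B.3 Proof of Lemma 7

Let $\Gamma$ be a linear map from $(\mathbb R^d)^{\otimes j}$ to a Hilbert space. A *splitting* $\mathcal S=(S_0;S_1,\dots,S_n)$ is a partition of the $j$ tensor positions in which $n\ge0$ and only $S_0$ may be empty. Define

$$
\|\Gamma\|_{\mathcal S}=\sup_{u_1,\dots,u_n}\big\|\Gamma(\,\cdot\otimes u_1\otimes\dots\otimes u_n)\big\|_{\mathrm{HS}},
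$$

where $u_r$ is a unit tensor placed in the positions $S_r$.

**Fact 2** (Latała [19]). *Suppose that $\Gamma$ vanishes on every standard basis tensor with a repeated index. For $V\sim\pi$ and $p\ge2$,*

$$
\big(\mathbb E\|\Gamma V^{\otimes j}\|^p\big)^{1/p}\le C_j\sum_{\mathcal S}p^{n/2}\|\Gamma\|_{\mathcal S}.
$$

To obtain this form, decouple the $j$ copies of $V$ [8, Theorem 3.1.1], and replace them by independent Gaussian vectors using Jensen's inequality. Then apply [19, Theorem 1] to $\langle g_0,\Gamma(g_1\otimes\dots\otimes g_j)\rangle$, where $g_0$ is one more standard Gaussian vector. Integrating out $g_0$ contributes a factor $\asymp\sqrt p$, which cancels the factor for the block containing its index.

**Step 1: Decomposition by degree.** Write $\langle x,V^{\otimes k}\rangle=\sum_{S\subseteq[d]}\hat x_S\prod_{r\in S}V_r$. The coefficient $\hat x_S$ is the sum of those entries of $x$ whose indices of odd multiplicity form $S$. Distinct coefficients use disjoint entries. A coefficient with $|S|=j$ uses $O(d^{(k-j)/2})$ entries.

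Let $x^{(j)}$ be the order-$j$ tensor whose entry is $d^{-(k-j)/4}\hat x_S/j!$ at each ordering of a $j$-set $S$, and zero elsewhere. The map $x\mapsto x^{(j)}$ has operator norm $O(1)$, and

$$
\langle\theta_V,x\rangle=\lambda\sum_{j=0}^kd^{-(k+j)/4}\langle x^{(j)},V^{\otimes j}\rangle .
$$

Define $\Gamma_j$, with values in $\bigoplus_iL^2(\mathbb E_{A_i(Y_t)})$, by letting the $i$th component of $\Gamma_ju$ be $\langle(X-G)^{(j)},u\rangle$. Then

$$
D_t\lesssim\sum_jd^{-(k+j)/2}\|\Gamma_jV^{\otimes j}\|^2.
$$

Under $\mathbb P_0$, these maps are independent of $V$. Apply Fact 2 and Markov's inequality with $p=2K$. Except with probability $O(e^{-2K})$,

$$
D_t\lesssim\sum_{j=0}^k\sum_{\mathcal S}d^{(n-k-j)/2}\|\Gamma_j\|_{\mathcal S}^2. \tag{10}
$$

**Step 2: Two bounds on the norms.** Fix $j$ and $\mathcal S$. Put $a=|S_0|$ and $w=\max_{r\ge1}|S_r|$, with $w=0$ if $n=0$. Let $x^{(j)}[u]$ denote the contraction of $x^{(j)}$ with $u_1,\dots,u_n$. Then

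$$
\|\Gamma_j\|^2_{\mathcal S}=\sup_u\sum_i\mathbb E_{A_i(Y_t)}\big\|(X-G)^{(j)}[u]\big\|^2.
$$

By Fact 1, this is $O\big(-\log\prod_i\gamma(A_i(Y_t))\big)$. The product is the $\mathbb P_0$-probability of the observed transcript, and there are at most $2^{mb}$ transcripts. Hence $\|\Gamma_j\|_{\mathcal S}^2\lesssim mb+K\lesssim mb$, except with probability $e^{-2K}$.

For the second bound, let

$$
\Xi^2=\sup_u\sum_i\|X_i^{(j)}[u]\|^2.
$$

Separating $X$ and $G$ gives $\|\Gamma_j\|^2_{\mathcal S}\le2\,\mathbb E_0[\Xi^2\mid Y_t]+2\,\mathbb E_0\Xi^2$.

For fixed $u$, the map $(X_i)_i\mapsto(X_i^{(j)}[u])_i$ has norm $O(1)$ and rank at most $md^a$. By multilinearity, restricting each $u_r$ to a $1/(2k)$-net changes $\Xi$ by at most a factor $2$. The product of these nets has size $e^{O(d^w)}$. Gaussian concentration and a union bound give, for a constant $C$,

$$
\mathbb P_0\big(\Xi^2>C(md^a+d^w+z)\big)\le e^{-z}\qquad(z\ge0).
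$$

Thus $\mathbb E_0e^{\Xi^2/2C}\le2e^{(md^a+d^w)/2}$. By conditional Jensen, the same bound holds with $\mathbb E_0[\Xi^2\mid Y_t]$ in place of $\Xi^2$. Apply Markov's inequality and use $K\lesssim m$. Combining the two bounds, except with probability $O(e^{-2K})$,

$$
\|\Gamma_j\|^2_{\mathcal S}\lesssim\min\{mb,\ md^a+d^w\}\le m\min\{b,d^a\}+\min\{mb,d^w\}. \tag{11}
$$

**Step 3: Comparison of exponents.** Substitute (11) into (10). Since $n\le j-a$, the first term of (11) contributes at most $md^{-(k+a)/2}\min\{b,d^a\}$. This is $\ll\sqrt d$ by (9).

For the second term, note that $w+n\le j+1$. If $w<k$, it contributes at most

$$
d^{w+(n-k-j)/2}\le d^{(w+1-k)/2}\le1.
$$

If $w=k$, then $j=k$ and $n=1$. It then contributes at most $mb\,d^{1/2-k}$, which is $\ll\sqrt d$ by (9). The number of terms in (10) depends only on $k$, so the lemma follows. ∎
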